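\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\data}{\mathit{data}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Calder\'on--Zygmund estimates for discrete systems]{Calder\'on--Zygmund estimates for fully discrete parabolic $p$-Laplace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the backward Euler finite element approximation of the parabolic $p$-Laplace system on a convex polytope satisfies a global $L^q$ gradient estimate whenever $2n/(n+2)<p\le q<\infty$.
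The constant is independent of the mesh size and the time step, which need not be related.
As a consequence, the discrete gradients converge in $L^q$, and for $q>n+p$ the discrete solutions converge uniformly.
The argument combines compactness with stopping times in a parabolic and an elliptic geometry.
\end{abstract}

\maketitle

\section{Introduction}
We study the integrability of the gradient of finite element approximations to the parabolic $p$-Laplace system
\begin{equation}\label{pde}
u_t-\dv(|\na u|^{p-2}\na u)=-\dv(|F|^{p-2}F)\quad\text{in }\Om_T=\Om\times(0,T),
\end{equation}
with $u=0$ on the parabolic boundary. Here $\Om\subset\RR^n$, $n\ge2$, is a bounded open convex polytope, $u$ takes values in $\RR^N$, $N\ge1$, and
\[
\frac{2n}{n+2}<p<\infty.
\]
We write $A(\xi)=|\xi|^{p-2}\xi$ and extend $F$ by zero outside $\Om_T$. Consider a conforming simplicial triangulation of $\Om$ such that, for a fixed $\beta>0$,
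\begin{equation}\label{mesh}
\text{every simplex has diameter at most $h$ and contains a ball of radius $\beta h$.}
\end{equation}
Let $V_h$ be the space of continuous $\RR^N$-valued piecewise polynomials of degree at most $m\ge1$ that vanish on $\pa\Om$. For $\tau>0$, the backward Euler scheme starts from $u^0=0$ and determines $u^k\in V_h$, $k\ge1$, by
\begin{equation}\label{scheme}
\int_\Om\Bigl(\frac{u^k-u^{k-1}}{\tau}\cdot\varphi+A(\na u^k)\cdot\na\varphi\Bigr)dx
=\fint_{(k-1)\tau}^{k\tau}\int_\Om A(F)\cdot\na\varphi\,dx\,dt
\end{equation}
for every $\varphi\in V_h$. Each step is uniquely solvable by strict convexity. We set $u_{h,\tau}(t)=u^k$ for $(k-1)\tau<t\le k\tau$.

Let us recall what is known in the continuous and discrete cases. The nonlinear Calder\'on--Zygmund theory asserts that $F\in L^q$ implies $\na u\in L^q$ for $q\ge p$. For elliptic equations and systems it is due to Iwaniec \cite{I} and DiBenedetto and Manfredi \cite{DM}, see also \cite{CP}. For parabolic systems, Kinnunen and Lewis \cite{KL} treated exponents $q$ close to $p$, and Acerbi and Mingione \cite{AM} obtained all $q<\infty$. Estimates up to the boundary can be found in \cite{B,BBKOS}. Since \eqref{pde} is not homogeneous, the parabolic theory relies on the intrinsic cylinders
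\begin{equation}\label{cyl}
Q_\rho^\la(z_0)=B_\rho(x_0)\times(t_0-\la^{2-p}\rho^2,t_0+\la^{2-p}\rho^2),\qquad z_0=(x_0,t_0),
\end{equation}
where $\la$ is the size of the gradient, see \cite{DB}.

For $p=2$ these estimates survive discretization. This goes back to Rannacher and Scott \cite{RS} in the elliptic case, and it is known as discrete maximal regularity in the parabolic case \cite{G,KLL,LV,LS}. In particular, Li \cite{Li} proved fully discrete $W^{1,q}$ estimates, with arbitrary exponents in space and time, on convex polygons and polyhedra. The proofs use Green's functions, resolvents and Fourier multipliers, and are therefore linear in nature. For $p\ne2$, the analysis of \eqref{scheme} has concentrated on error estimates in energy quantities \cite{BL,DER}, and a coupling between $h$ and $\tau$ was removed from such estimates in \cite{BDSW}. Uniform regularity results in other directions include H\"older bounds for scalar elliptic equations under an angle condition on the mesh \cite{DSS}, and Gehring type estimates for time-discrete problems with quadratic growth \cite{HK,Ka}.

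Our main result is that the nonlinear scheme has the full Calder\'on--Zygmund property. We abbreviate
\[
\data=(n,N,p,m,\beta,\Om)\qquad\text{and}\qquad \pa^\tau u(t)=\frac{u(t)-u(t-\tau)}{\tau}.
\]

\begin{theorem}\label{main}
Let $\frac{2n}{n+2}<p\le q<\infty$ and assume \eqref{mesh}. There exists a constant $c=c(\data,q)$ such that
\[
\int_0^\infty\Bigl(\|\na u_{h,\tau}\|_{L^q(\Om)}^q+\|\pa^\tau u_{h,\tau}\|_{W^{-1,q/(p-1)}(\Om)}^{q/(p-1)}\Bigr)dt
\le c\iint_{\Om_T}|F|^q\,dz
\]
for all $h,\tau,T>0$ and every $F\in L^q(\Om_T,\RR^{Nn})$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, let $u$ be the weak solution to \eqref{pde}. Then $\na u_{h,\tau}\to\na u$ in $L^q(\Om_T)$ as $h,\tau\to0$. If $q>n+p$, then the piecewise affine interpolant $w$ of $(u^k)$ in time satisfies
\[
|w(x,t)-w(y,s)|\le c\bigl(\|F\|_{L^q}+\|F\|_{L^q}^{p-1}\bigr)\bigl(|x-y|+|t-s|^{1/b}\bigr)^\alpha,
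\]
where $\alpha=\frac{q-n-p}{q-p+2}$, $b=p-(p-2)\alpha$ and $c=c(\data,q)$, and $w\to u$ uniformly in $\Om_T$.
\end{corollary}

To our knowledge, for $p\ne2$ the estimate in Theorem~\ref{main} was not known for any $q>p$. The range of exponents is the one obtained for the system itself in \cite{AM}. There is no logarithmic factor, no scaling deficit, no angle condition and no relation between $h$ and $\tau$. Nonzero initial values and regularized nonlinearities are covered by Remark~\ref{extensions}. We do not treat $p\le 2n/(n+2)$, graded meshes or variable time steps.

Two difficulties separate \eqref{scheme} from the continuous problem. The first is that the scheme has two length scales, namely $h$ and the distance
\[
\ell_\la=(\la^{p-2}\tau)^{1/2}
\]
over which diffusion acts in one time step at the level $\la$. For $p\ne2$, which of them is larger depends on $\la$. We distinguish radii with
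\[
\rho\gg\max\{h,\ell_\la\}\qquad\text{and}\qquad h\ll\rho\ll\ell_\la,
\]
and call these the parabolic and the elliptic case. In the parabolic case, the scheme is close to the parabolic $p$-Laplace system in $Q_\rho^\la$. In the elliptic case, $Q^\la_\rho$ is shorter than a time step, and we replace it by the product of a ball and one time step. We then run a stopping time argument in each geometry. Selecting between two geometries by a comparison at the level $\la$ is a technique used by Kim, Kinnunen and Moring \cite{KKM} for double-phase systems, while the level set estimates follow the pattern of \cite{CP,AM}.

The second difficulty lies in the remaining radii, where the scheme is not close to any equation. The more accurate an approximation we require, the wider this range becomes, and the worse are the constants in it. Inserting them into a single level set inequality would be circular. Instead, we first close an estimate that involves only parabolic radii, then one for the elliptic radii, and only at the end pass to the gradient. Such a separation of large and small scales is familiar from homogenization \cite{AL,AD}. Here the threshold moves with the level, and the intermediate radii can be crossed at the cost of a fixed change of level because
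\begin{equation}\label{nu}
\nu=\frac{p(n+2)-2n}{2}=p+\frac{n(p-2)}2=2+\frac{(n+2)(p-2)}2>0.
\end{equation}

\section{Energy estimates}
We write $p'=p/(p-1)$, $B_\rho=B_\rho(0)$, $Q_\rho(z_0)=Q^1_\rho(z_0)$ and $Q_\rho=Q_\rho(0)$. Unless otherwise indicated, constants $c$ depend only on $\data$. The following notion of solution is invariant under intrinsic scaling.

\begin{definition}\label{def}
Let $D$ be a translated and dilated copy of $\Om$, with a triangulation satisfying \eqref{mesh} and the corresponding space $V_h$. Let $I_k=(t_*+(k-1)\tau,t_*+k\tau]$, $k\in\mathbb Z$, for some $t_*\in\RR$. Assume that $u:\RR\to V_h$ and $G:\RR\to L^{p'}(D,\RR^{Nn})$ are constant on every $I_k$. We call $u$ a discrete solution with datum $G$, if
\begin{equation}\label{eq}
\int_D\pa^\tau u(t)\cdot\varphi\,dx=\int_D\sigma(t)\cdot\na\varphi\,dx,\qquad\sigma=G-A(\na u),
\end{equation}
for every $t\in\RR$ and $\varphi\in V_h$. The datum and all elements of $V_h$ are extended by zero outside $D$.
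\end{definition}

Thus $u_{h,\tau}$, extended by zero for $t\le0$, is a discrete solution with datum $G=\fint_{I_k}A(F)\,dt$ on $I_k$.

\begin{remark}\label{scaling}
If $u$ is a discrete solution, then so is $(\la\rho)^{-1}u(x_0+\rho x,t_0+\la^{2-p}\rho^2t)$. The gradient is divided by $\la$ and the datum by $\la^{p-1}$. The new mesh size is $h/\rho$ and the new time step is $\ell_\la^2/\rho^2$. We refer to this as rescaling $Q_\rho^\la(z_0)$ to $Q_1$.
\end{remark}

We start with the global energy estimate.

\begin{lemma}\label{global}
Let $u$ be a discrete solution with $u=0$ for $t\le0$ and $G\in L^{p'}(\RR^{n+1})$. Then $\na u$ is bounded and
\[
\iint_{\RR^{n+1}}|\na u|^p\,dz\le\iint_{\RR^{n+1}}G\cdot\na u\,dz\le\iint_{\RR^{n+1}}|G|^{p'}\,dz.
\]
\end{lemma}

\begin{proof}
Test \eqref{eq} with $u(t)$, use $\pa^\tau u\cdot u\ge\frac12\pa^\tau|u|^2$, sum over the steps up to $I_k$, apply H\"older's inequality and let $k\to\infty$. In particular, $\tau\|\na u(t)\|_{L^p}^p$ is bounded in $t$. Since $V_h$ has finite dimension, $\na u$ is bounded.
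\end{proof}

To localize \eqref{eq}, we use the $L^2$-orthogonal projection $P$ onto $V_h$. Its kernel satisfies
\begin{equation}\label{kernel}
|\na_x^i\na_y^jP(x,y)|\le ch^{-n-i-j}\exp\Bigl(-\frac{|x-y|}{ch}\Bigr),\qquad i,j\in\{0,1\}.
\end{equation}
This decay is classical \cite{DDW,CT}, and we recall the reason. Let $\psi_i$ be the scalar Lagrange basis with nodes $x_i$, and let $\mathbf M_{ij}=h^{-n}\int\psi_i\psi_j\,dx$. By \eqref{mesh}, the spectrum of $\mathbf M$ lies in $[1/c,c]$, so that $\mathbf M^{-1}=c^{-1}\sum_{l\ge0}(\mathbf I-\mathbf M/c)^l$. The $l$th power has norm at most $(1-c^{-2})^l$, and its entries vanish when $|x_i-x_j|>lh$. Now \eqref{kernel} follows from $P(x,y)=h^{-n}\sum_{i,j}(\mathbf M^{-1})_{ij}\psi_i(x)\psi_j(y)$.

Writing $P\varphi=J\varphi+P(\varphi-J\varphi)$, where $J$ is the Scott--Zhang operator \cite{SZ}, we also obtain from \eqref{kernel} the well-known stability estimate
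\begin{equation}\label{stab}
\|\na P\varphi\|_{L^\varsigma}\le c\|\na\varphi\|_{L^\varsigma},\qquad\varphi\in W_0^{1,\varsigma}(D,\RR^N),\quad 1<\varsigma<\infty.
\end{equation}
Since $P$ is not local, local estimates contain the tail
\[
Y(t)=\Bigl(\int_{\RR^n}\omega|\sigma(t)|^{p'}dx\Bigr)^{1/p'},\qquad\omega(x)=(1+|x|)^{-n-3}.
\]

\begin{lemma}\label{local}
Let $u$ be a discrete solution with $h\le1$. Let $\eta\in C_0^\infty(B_4)$ and $v\in V_h+\RR^N$ be such that $\eta v=0$ outside $D$. Then, for every $t$,
\[
\Bigl|\int\pa^\tau u\cdot\eta v\,dx-\int\sigma\cdot\na(\eta v)\,dx\Bigr|
\le ch\|\eta\|_{C^{m+1}}Y(t)\|v\|_{W^{1,p}(B_5)}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the difference between $\eta v$ and its Lagrange interpolant. The interpolant belongs to $V_h$, and $\psi=0$ outside $B_5$. We use superapproximation as in \cite{NS}. On a simplex $\Delta$ the derivatives of $v$ of order $m+1$ vanish, and inverse estimates give
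\[
\|\na^{m+1}(\eta v)\|_{L^\infty(\Delta)}\le c\|\eta\|_{C^{m+1}}h^{1-m-n/p}\|v\|_{W^{1,p}(\Delta)}.
\]
Hence the interpolation error satisfies
\[
\|\psi\|_{L^p}+h\|\na\psi\|_{L^p}\le ch^2\|\eta\|_{C^{m+1}}\|v\|_{W^{1,p}(B_5)}.
\]
For $y\in B_5$ we have $\omega(x)^{-1}\le c(1+|x-y|/h)^{n+3}$. Thus \eqref{kernel} and Young's convolution inequality imply $\|\omega^{-1}\na P\psi\|_{L^p}\le ch^{-1}\|\psi\|_{L^p}$.

We test \eqref{eq} with $P(\eta v)=\eta v+P\psi-\psi$. As $\pa^\tau u\in V_h$, the quantity to be estimated equals $|\int\sigma\cdot\na(P\psi-\psi)\,dx|$, and H\"older's inequality gives the claim.
\end{proof}

The next lemma collects two consequences, a bound for the oscillation of spatial averages in time and a local energy inequality.

\begin{lemma}\label{cacc}
Let $u$ be a discrete solution with $h\le1$. If $\eta\in C_0^\infty(B_4\cap D)$ and $t_1<t_2$, then
\begin{equation}\label{glue}
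\Bigl|\int(u(t_2)-u(t_1))\eta\,dx\Bigr|\le c\|\eta\|_{C^{m+1}}\int_{t_1}^{t_2+\tau}Y\,dt.
\end{equation}
Let $v=u-\xi$, where $\xi\in\RR^N$ and $\xi=0$ unless $B_4\subset D$. If $0\le\eta\in C_0^\infty(B_4)$, then at every time
\begin{equation}\label{energy}
\begin{split}
\frac12\pa^\tau\!\int\eta|v|^2dx+\int\eta|\na u|^pdx
&\le\int\bigl(\eta\,G\cdot\na u+\sigma\cdot(v\otimes\na\eta)\bigr)dx\\
&\qquad+ch\|\eta\|_{C^{m+1}}Y\|v\|_{W^{1,p}(B_5)}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The difference $u(t_2)-u(t_1)$ is the integral of $\pa^\tau u$ over a union of time steps contained in $[t_1,t_2+\tau]$. Hence \eqref{glue} follows from Lemma~\ref{local} with constant vectors $v$. For \eqref{energy}, apply Lemma~\ref{local} with $v(t)$ and use $\pa^\tau u\cdot v\ge\frac12\pa^\tau|v|^2$.
\end{proof}

\section{Approximate gradient bounds}
This section shows that the gradient of a discrete solution is bounded up to a small error in $L^p$, provided that $h$, $\tau$ and $G$ are small. We fix
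\[
M=250\cdot2^{p+p'}3^{n+2}(1+|B_1|),\qquad\Theta=\frac{(2\diam\Om)^n}{|\Om|},\qquad\mathcal C=B_3\times(-3,3).
\]
By convexity, every translated and dilated copy $D$ of $\Om$ satisfies
\begin{equation}\label{density}
\rho^n\le\Theta|D\cap B_{\rho/2}(x)|\quad\text{for }x\in\overline D\text{ and }0<\rho\le\diam D.
\end{equation}

\subsection{The continuous case}
We quote the Lipschitz estimate for the homogeneous system. The interior case is \cite[Chapter VIII, Theorems 5.1 and $5.2'$]{DB}. The boundary case is the main theorem of \cite{BDLS}, applied to $D\cap B_{3\rho}(x_0)$, with the dependence on the domain given in \cite[Section 2.1]{BDLS}.

\begin{lemma}\label{known}
Let $D\subset\RR^n$ be open and convex. Let $v$ be a weak solution to $v_t=\dv A(\na v)$ in $(D\times\RR)\cap Q_{4\rho}(z_0)$ that vanishes on $(\pa D\times\RR)\cap Q_{4\rho}(z_0)$. Assume that either $B_\rho(x_0)\subset D$, or $x_0\in\pa D$ and $\rho^n\le\Theta|D\cap B_{\rho/2}(x_0)|$. Then
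\[
|\na v|\le c(n,N,p,\Theta)\Bigl(1+\rho^{-n-2}\iint_{(D\times\RR)\cap Q_\rho(z_0)}|\na v|^p\,dz\Bigr)^{\max\{1/2,1/\nu\}}
\]
almost everywhere in $(D\cap B_{\rho/2}(x_0))\times(t_0-\rho^2/4,t_0)$.
\end{lemma}

Our cylinders may be much larger than $\Om$, so we need a bound that persists for small domains.

\begin{lemma}\label{lip}
Let $D$ be an open convex set satisfying \eqref{density}. Assume that
\[
v\in L^\infty(-3,3;L^2(B_3,\RR^N))\cap L^p(-3,3;W^{1,p}(B_3,\RR^N))
\]
vanishes outside $D\times\RR$, solves $v_t=\dv A(\na v)$ in $\mathcal C\cap(D\times\RR)$ and satisfies $\iint_{\mathcal C}|\na v|^p\,dz\le3^{n+2}M$. Then $|\na v|\le C_0$ almost everywhere in $Q_1$, where $C_0=C_0(\data)\ge1$.
\end{lemma}

\begin{proof}
We may assume that $D$ meets $B_1$. Let $d=\diam D$ and $\rho=\min\{d,1/4\}$. If $x\in D\cap B_1$ and $\dist(x,\pa D)\ge\rho/2$, we apply Lemma~\ref{known} at $x$ with radius $\rho/2$. Otherwise we apply it at a nearest boundary point with radius $\rho$. This gives
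\begin{equation}\label{lip1}
\esssup_{Q_1}|\na v|\le c\Bigl(1+\rho^{-n-2}\int_{-2}^2\int_{B_3}|\na v|^p\,dx\,dt\Bigr)^{\max\{1/2,1/\nu\}}.
\end{equation}
It remains to consider $d<d_0$, where $d_0=d_0(\data)\le1/4$ is chosen below. Then $D\subset B_2$ and $\rho=d$. By the energy identity and Sobolev's inequality, $y(t)=d^{-n-2}\int_D|v(t)|^2dx$ satisfies
\[
y'=-2d^{-n-2}\int_D|\na v|^p\,dx\qquad\text{and}\qquad y^{p/2}\le cd^{-n}\int_D|\na v|^p\,dx.
\]
Thus $y$ is non-increasing, $y(-5/2)\le cd^{-2n/p}$ and $y'\le-y^{p/2}/(cd^2)$. Fix $p_0$ with $2n/(n+2)<p_0<\min\{p,2\}$. If $y(-2)>1$, then $(y^{1-p_0/2})'\le-1/(cd^2)$ on $(-5/2,-2)$, and consequently
\[
d^{-2}\le c\,y(-5/2)^{1-p_0/2}\le cd^{-n(2-p_0)/p_0}.
\]
Since $n(2-p_0)/p_0<2$, this is impossible if $d_0$ is small enough. Hence $y(-2)\le1$. The identity for $y'$ now shows that the expression in parentheses in \eqref{lip1} is at most $3/2$.
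\end{proof}

\subsection{The discrete case}
It is essential in the following lemma that $C_0$ does not depend on $\ep$.

\begin{lemma}\label{approx}
For every $\ep>0$ there exists $\delta=\delta(\data,\ep)\in(0,1/2]$ such that
\[
\iint_{Q_1}(|\na u|-C_0)_+^p\,dz\le\ep,
\]
whenever $u$ is a discrete solution with $h\le\delta$, $\tau\le\delta$ and
\begin{equation}\label{growth}
\int_{-5}^5\int_{B_s}|\na u|^p\,dx\,dt\le Ms^{n+2},\qquad
\int_{-5}^5\int_{B_s}|G|^{p'}dx\,dt\le\delta s^{n+2}\quad\text{for every }s\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the claim fails for some $\ep$. For $j\ge2$, let $u_j$ be a counterexample with $\delta=1/j$, and denote the associated objects by $D_j,h_j,\tau_j,G_j,\sigma_j,Y_j$. We pass to subsequences without relabeling. Summing \eqref{growth} over dyadic annuli gives
\begin{equation}\label{tail}
\int_{-5}^5Y_j^{p'}dt\le c.
\end{equation}

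\textbf{Step 1: Uniform bounds.} We may assume that $B_4\subset D_j$ holds either for all $j$ or for none. In the first case, fix $\eta_0\in C_0^\infty(B_1)$ with integral one, and let $v_j=u_j-\int u_j(0)\eta_0\,dx$. By \eqref{glue} and \eqref{tail}, we have $|\int v_j(t)\eta_0\,dx|\le c$ for $|t|<4$. In the second case, let $v_j=u_j$. By convexity, $v_j$ then vanishes on one half of a unit ball contained in $B_5$. In both cases, Poincar\'e's inequality shows that $v_j$ is bounded in $L^p(-4,4;W^{1,p}(B_5))$.

By Sobolev's inequality there exists $t_j\in(-4,-3)$ with $\|v_j(t_j)\|_{L^2(B_5)}\le c$. Choose $\eta=1$ on $B_3$ in \eqref{energy}. Its right-hand side is bounded in $L^1(-4,4)$, so that summation over the steps after $t_j$ bounds $v_j$ in $L^\infty(-3,3;L^2(B_3))$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{higher}
v_j\text{ is bounded in }L^{p(n+2)/n}(\mathcal C),\qquad\text{where }\frac{p(n+2)}n>\max\{p,2\}.
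\end{equation}

\textbf{Step 2: Compactness.} Let $v_j^a$ be the spatial mollification of $v_j$ at scale $a\in(0,1)$. Then $\|v_j-v_j^a\|_{L^1(B_3\times(-4,4))}\le ca$. Let $x\in B_3$ with $\dist(x,\pa D_j)>a$. Either $v_j^a(x,\cdot)=0$, or $B_a(x)\subset B_4\cap D_j$ and \eqref{glue} applies. Hence
\[
|v_j^a(x,t+s)-v_j^a(x,t)|\le c(a)(|s|+\tau_j)^{1/p}\quad\text{for }|t|<3,\ |s|<1.
\]
The remaining points of $B_3$ form a set of measure at most $ca$, because $\pa D_j$ lies in a fixed number of hyperplanes. Using H\"older's inequality on this set, we obtain
\[
\iint_{\mathcal C}|v_j(x,t+s)-v_j(x,t)|\,dz\le ca^{1/p'}+c(a)(|s|+\tau_j)^{1/p}.
\]
Spatial translations are controlled by the gradient, and $\tau_j\to0$. The Riesz--Kolmogorov theorem and \eqref{higher} therefore give $v_j\to v$ in $L^{\max\{p,2\}}(\mathcal C)$. We may also assume that $\na u_j\rightharpoonup\na v$ in $L^p(\mathcal C)$ and $A(\na u_j)\rightharpoonup\chi$ in $L^{p'}(\mathcal C)$. Note that $G_j\to0$ in $L^{p'}(\mathcal C)$.

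\textbf{Step 3: The limit problem.} We have $D_j=\bigcap_i\{x\cdot\mathbf n_i<b_{ij}\}$, where $\mathbf n_i$ are the outer normals of the faces of $\Om$. We may assume that $b_{ij}\to b_i\in[-\infty,\infty]$, and we set $D=\bigcap_i\{x\cdot\mathbf n_i<b_i\}$. This set is open and convex, and possibly empty. Each of its compact subsets lies in $D_j$ for large $j$, and $1_{D_j}\to1_D$ almost everywhere. It follows that $D$ satisfies \eqref{density} and that $v=0$ outside $D\times\RR$.

We apply Lemma~\ref{local} with $\eta\in C_0^\infty(B_3\cap D)$ and constant vectors, multiply by $\zeta\in C_0^\infty(-3,3)$, integrate and move the difference quotient to $\zeta$. In the limit we obtain $v_t=\dv\chi$ in $\mathcal C\cap(D\times\RR)$.

Now let $0\le\eta\in C_0^\infty(B_3)$ and $0\le\zeta\in C_0^\infty(-3,3)$. Since $D\cap B_3$ is convex, $\eta v(t)\in W_0^{1,p}(D\cap B_3)$ for almost every $t$. After a mollification in time we may test with $\zeta\eta v$, which gives
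\begin{equation}\label{identity}
\iint\zeta\eta\,\chi\cdot\na v\,dz=\frac12\iint\zeta'\eta|v|^2dz-\iint\zeta\,\chi\cdot(v\otimes\na\eta)\,dz.
\end{equation}

\textbf{Step 4: Strong convergence.} Multiply \eqref{energy} by $\zeta$, integrate and move the difference quotient to $\zeta$. The last term of \eqref{energy} contributes $O(h_j)$. By Step 2 and \eqref{identity},
\[
\limsup_{j\to\infty}\iint\zeta\eta|\na u_j|^p\,dz\le\iint\zeta\eta\,\chi\cdot\na v\,dz.
\]
Together with the weak convergences and the monotonicity of $A$, this implies
\[
\iint\zeta\eta\,(A(\na u_j)-A(\na v))\cdot(\na u_j-\na v)\,dz\to0.
\]
Recall that $(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2\le c(A(\xi)-A(\xi'))\cdot(\xi-\xi')$. Using also H\"older's inequality if $p<2$, we conclude that $\na u_j\to\na v$ in $L^p_{\mathrm{loc}}(\mathcal C)$. Hence $\chi=A(\na v)$, and Lemma~\ref{lip} gives $|\na v|\le C_0$ in $Q_1$. Thus
\[
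\ep<\iint_{Q_1}(|\na u_j|-C_0)_+^p\,dz\le\iint_{Q_1}|\na u_j-\na v|^p\,dz\to0,
\]
which is a contradiction.
\end{proof}

\section{Estimates in the intrinsic geometries}
In this section and the next, $u$ is a discrete solution on $\Om$ as in Lemma~\ref{global}. The parameters $\ep,\vartheta\in(0,1)$ will be fixed in Subsection~\ref{final}, and $\delta=\delta(\data,\ep)$ is given by Lemma~\ref{approx}. We define
\begin{align*}
g&=M\delta^{-1}|G|^{p'},& H&=|\na u|^p+g,\\
\widetilde g(x,t)&=g(x,t)+\vartheta|\na u(x,t-\tau)|^p,& \widetilde H&=|\na u|^p+\widetilde g.
\end{align*}
These functions belong to $L^1(\RR^{n+1})$, and they are divided by $\la^p$ under the scaling in Remark~\ref{scaling}.

\subsection{The parabolic case}
Here we consider the cylinders \eqref{cyl} with
\begin{equation}\label{par}
\rho\ge R_\la=\delta^{-1}\max\{h,\ell_\la\}.
\end{equation}

\begin{lemma}\label{parlem}
Assume \eqref{par} and that $\fint_{Q_s^\la(z_0)}H\,dz\le\la^p$ for every $s\ge\rho$. Then
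\[
\iint_{Q_{5\rho}^\la(z_0)}(|\na u|-C_0\la)_+^p\,dz\le c(n)\,\ep\la^p|Q_\rho^\la(z_0)|.
\]
\end{lemma}

\begin{proof}
Rescale $Q_{5\rho}^\la(z_0)$ to $Q_1$. By \eqref{par}, the new mesh size and time step are at most $\delta$. For $s\ge1$, the integral of the rescaled function $H$ over $B_s\times(-5,5)\subset Q_{3s}$ is at most $|Q_{3s}|\le Ms^{n+2}$. This gives \eqref{growth}, and Lemma~\ref{approx} applies.
\end{proof}

\subsection{The elliptic case}
Here we consider slabs $S_\rho=B_\rho(x_0)\times I_k$ with
\begin{equation}\label{ell}
h/\delta\le\rho\le\kappa\ell_\la.
\end{equation}
The time difference quotient is absorbed by continuing the solution affinely in time, so that Lemma~\ref{approx} can be used once more.

\begin{lemma}\label{elllem}
There exists $\kappa=\kappa(\data,\ep,\vartheta)\in(0,1)$ such that
\[
\iint_{S_{5\rho}}(|\na u|-C_0\la)_+^p\,dz\le c(n,p)\,\ep\la^p|S_\rho|,
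\]
whenever \eqref{ell} holds and $\fint_{S_s}\widetilde H\,dz\le\la^p(s/\rho)^2$ for every $s\ge\rho$.
\end{lemma}

\begin{proof}
Rescale $Q^\la_{5\rho}(x_0,t_0)$ to $Q_1$, where $t_0\in I_k$. Let $U$ and $G_0$ be the rescaled solution and datum on the $k$th step, let $U_-$ be the rescaled solution on the preceding step, and set $W=25\rho^2\ell_\la^{-2}(U-U_-)$. For every $\varphi$ in the rescaled finite element space,
\begin{equation}\label{onestep}
\int(W\cdot\varphi+A(\na U)\cdot\na\varphi)\,dx=\int G_0\cdot\na\varphi\,dx.
\end{equation}
For $s\ge1$, the assumption gives
\begin{equation}\label{ell1}
\int_{B_s}\bigl(|\na U|^p+M\delta^{-1}|G_0|^{p'}+\vartheta|\na U_-|^p\bigr)dx\le25|B_1|s^{n+2}\le\frac{2^{-p-p'}M}{10}s^{n+2}.
\end{equation}
Together with \eqref{ell}, this implies
\begin{equation}\label{ell2}
\int_{B_s}|\na W|^p\,dx\le c\kappa^{2p}\vartheta^{-1}s^{n+2}.
\end{equation}

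For $(i-1)\delta<t\le i\delta$, $i\in\mathbb Z$, let
\[
\bar u(t)=U+i\delta W\qquad\text{and}\qquad\bar G(t)=G_0+A(\na\bar u(t))-A(\na U).
\]
By \eqref{onestep}, $\bar u$ is a discrete solution with time step $\delta$ and datum $\bar G$. Its mesh size is $h/(5\rho)\le\delta$. For $|t|<5$ we have $|\na\bar u-\na U|\le6|\na W|$. By the continuity and homogeneity of $A$, it follows that
\[
|A(\na\bar u)-A(\na U)|^{p'}\le a|\na U|^p+c(a)|\na W|^p\quad\text{for every }a>0.
\]
We first choose $a$ small in terms of $\delta$, and then choose $\kappa$ small. Then \eqref{ell1} and \eqref{ell2} imply \eqref{growth} for $\bar u$ and $\bar G$. Lemma~\ref{approx} and \eqref{ell2} give
\[
\int_{B_1}(|\na U|-C_0)_+^p\,dx\le2^{p-1}\ep+c\kappa^{2p}\vartheta^{-1}\le2^p\ep,
\]
after decreasing $\kappa$ if necessary. Scaling back proves the claim.
\end{proof}

\subsection{The intermediate scales}
We replace the level sets of $|\na u|$ by
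\begin{align*}
\Psi(\la)&=\bigcup\Bigl\{Q_\rho^\la(z_0):\ \text{\eqref{par} holds and }\fint_{Q_\rho^\la(z_0)}H\,dz\ge\la^p\Bigr\},\\
\widetilde\Psi(\la)&=\bigcup\Bigl\{S_\rho:\ \text{\eqref{ell} holds and }\fint_{S_\rho}\widetilde H\,dz\ge\la^p\Bigr\},
\end{align*}
where all centers and all time steps are allowed. The next lemma describes a point outside $\Psi(\mu)$.

\begin{lemma}\label{inter}
Let $\mu>0$ and $z=(x,t)\notin\Psi(\mu)$ with $t\in I_k$. If $s\ge R_\mu$ and $x\in B_s(x_0)$, then
\begin{equation}\label{slice}
\fint_{B_s(x_0)\times I_k}\widetilde H\,dz\le\frac{2\mu^2s^2}{\tau}.
\end{equation}
If $x$ lies in the interior of a simplex, then, with $c_\delta=c_\delta(\data,\delta)$,
\begin{equation}\label{point}
|\na u(z)|^p\le c_\delta\,\mu^p\bigl(1+(\ell_\mu/h)^n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The cylinder $Q_s^\mu(x_0,t)$ contains $z$, so the average of $H$ over it is less than $\mu^p$. Its time interval contains $I_{k-1}\cup I_k$, because $\mu^{2-p}s^2\ge\tau/\delta^2\ge4\tau$. Therefore
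\[
\iint_{B_s(x_0)\times I_k}\widetilde H\,dz\le\iint_{Q_s^\mu(x_0,t)}H\,dz\le2\mu^2s^2|B_s|,
\]
which is \eqref{slice}.

Assume that $\ell_\mu\ge h$. An inverse estimate and \eqref{slice} with $x_0=x$ and $s=\ell_\mu/\delta$ give
\[
|\na u(z)|^p\le c\Bigl(\frac sh\Bigr)^n\frac{\mu^2s^2}{\tau}=c\delta^{-n-2}\mu^p\Bigl(\frac{\ell_\mu}h\Bigr)^n.
\]

Assume next that $\ell_\mu<h$, and rescale $Q^\mu_{h/\delta}(z)$ to $Q_1$. Keeping the notation, we now have $z=0$, $h=\delta$, $\tau\le\delta^2$ and $\iint_{Q_s}H\,dz\le|Q_s|$ for $s\ge1$. We test \eqref{eq} with $P(x,\cdot)$ times a constant vector and differentiate at $x=0$. Since $|\sigma|\le2(1+H)$, it follows from \eqref{kernel} that
\[
\int_{-1}^1|\na\pa^\tau u(0,t)|\,dt\le c_\delta\int_{-1}^1\int_{\RR^n}\exp\Bigl(-\frac{|y|}{c\delta}\Bigr)(1+H(y,t))\,dy\,dt\le c_\delta.
\]
There exists $t'\in(-1,0)$ with $\int_{B_1}|\na u(t')|^pdx\le|Q_1|$, and an inverse estimate gives $|\na u(0,t')|\le c_\delta$. Summation over the steps between $t'$ and $0$ shows that $|\na u(0,0)|\le c_\delta$. Scaling back, we obtain \eqref{point}.
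\end{proof}

\section{The proof of Theorem~\ref{main}}
We construct stopping cylinders and stopping slabs in the first subsection, and derive inequalities for the measures of $\Psi$ and $\widetilde\Psi$ in the second. The third subsection sums these inequalities over the levels. Let
\[
K=(2^pC_0^p+2)^{1/p}\ge2.
\]
We choose $\gamma=\gamma(\data,\ep,\vartheta)$ to be a negative integer power of $K$ so small that
\begin{equation}\label{gamma}
4\gamma^2\Lambda^{n+2}\le1\quad\text{and}\quad c_\delta\bigl(\gamma^p+\gamma^\nu(\delta\kappa)^{-n}\bigr)\le1,
\quad\text{where }\Lambda=K^{p/2}+\frac{\gamma^{(p-2)/2}}{\delta\kappa}.
\end{equation}
This is possible, since \eqref{nu} gives $\gamma^2\Lambda^{n+2}\le c(\delta,\kappa)(\gamma^2+\gamma^\nu)$.

\subsection{Stopping time arguments}\label{stop}
Fix $\la>0$. Let $Q'=Q_{\rho'}^{K\la}(z_0)$ be one of the cylinders in the definition of $\Psi(K\la)$, and let $\rho''=\max\{1,K^{(2-p)/2}\}\rho'$. Then $\rho''\ge R_\la$ and $Q'\subset Q^\la_{\rho''}(z_0)$. The ratio of the measures of these cylinders is $K^{p-2}$ if $p\ge2$ and $K^{n(2-p)/2}$ if $p<2$. By \eqref{nu} it is less than $K^p$, and so the average of $H$ over $Q^\la_{\rho''}(z_0)$ is at least $\la^p$. The average is continuous in the radius and tends to zero at infinity. Hence there exists $\rho\ge\rho''$ such that
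\begin{equation}\label{stop1}
\fint_{Q_\rho^\la(z_0)}H\,dz=\la^p\qquad\text{and}\qquad\fint_{Q_s^\la(z_0)}H\,dz\le\la^p\quad\text{for every }s\ge\rho.
\end{equation}
Thus $Q'\subset Q_\rho^\la(z_0)\subset\Psi(\la)$, and Lemma~\ref{parlem} applies to $Q_\rho^\la(z_0)$.

Next let $S_{\rho'}=B_{\rho'}(x_0)\times I_k$ be one of the slabs in the definition of $\widetilde\Psi(K\la)$, and assume that it is not contained in $\Psi(\gamma\la)$. With $r=\kappa\ell_\la$, we have
\[
h/\delta\le\rho'\le\kappa\ell_{K\la}\le K^{p/2}r\qquad\text{and}\qquad\frac{\ell_{\gamma\la}}{\delta}=\frac{\gamma^{(p-2)/2}}{\delta\kappa}\,r.
\]
Hence $\Lambda s\ge\max\{\rho',R_{\gamma\la}\}$ for every $s\ge r$. We apply \eqref{slice} at a point of $S_{\rho'}\setminus\Psi(\gamma\la)$ with radius $\Lambda s$. Since $\la^2/\tau=\la^p/\ell_\la^2\le\la^p/r^2$, it follows from \eqref{gamma} that
\begin{equation}\label{gap}
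\fint_{S_s}\widetilde H\,dz\le\Lambda^n\,\frac{2(\gamma\la)^2(\Lambda s)^2}{\tau}\le\frac{\la^p}2\Bigl(\frac sr\Bigr)^2\quad\text{for every }s\ge r.
\end{equation}
The average over $S_{\rho'}$ is at least $(K\la)^p$ and $\rho'\le K^{p/2}r$, so \eqref{gap} forces $\rho'<r$. Let $\rho$ be the largest radius in $[\rho',r]$ for which the average is at least $\la^p$. By \eqref{gap} we have $\rho<r$, and
\begin{equation}\label{stop2}
\fint_{S_\rho}\widetilde H\,dz=\la^p\qquad\text{and}\qquad\fint_{S_s}\widetilde H\,dz\le\la^p\Bigl(\frac s\rho\Bigr)^2\quad\text{for every }s\ge\rho.
\end{equation}
The radius $\rho$ satisfies \eqref{ell}. Thus $S_{\rho'}\subset S_\rho\subset\widetilde\Psi(\la)$, and Lemma~\ref{elllem} applies to $S_\rho$.

\subsection{Covering arguments}
Let $\mathcal F$ be either a family of intrinsic cylinders with a common level or a family of slabs, and let $E$ be its union. Cylinders with a common level are balls in one metric, and slabs over different time steps are disjoint. If $0\le f\in L^1(\RR^{n+1})$ has average at least $a>0$ over every member of $\mathcal F$, then the radii are bounded and Vitali's covering lemma gives
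\begin{equation}\label{weak}
|E|\le\frac{5^{n+2}}a\iint_Ef\,dz.
\end{equation}

Let $\mathcal F$ be the family defining $\Psi(K\la)$. By the choice of $K$,
\[
H\le f+\tfrac12(K\la)^p,\qquad\text{where }f=2^{p-1}(|\na u|-C_0\la)_+^p+g1_{\{g>\la^p\}}.
\]
Hence $f$ has average at least $\la^p$ over every member of $\mathcal F$. The stopping cylinders in \eqref{stop1} have bounded radii. Vitali's lemma provides pairwise disjoint ones $Q^\la_{\rho_i}(z_i)\subset\Psi(\la)$ such that the cylinders $Q_{5\rho_i}^\la(z_i)$ cover $\Psi(K\la)$. By Lemma~\ref{parlem},
\[
\iint_{\Psi(K\la)}(|\na u|-C_0\la)_+^p\,dz\le c\ep\la^p\sum_i|Q_{\rho_i}^\la(z_i)|\le c\ep\la^p|\Psi(\la)|.
\]
Now \eqref{weak} gives, with $c_*=c_*(n,p)\ge1$,
\begin{equation}\label{good1}
|\Psi(K\la)|\le c_*\ep|\Psi(\la)|+\frac{c_*}{\la^p}\iint_{\{g>\la^p\}}g\,dz.
\end{equation}

We repeat this argument for the family of those slabs in the definition of $\widetilde\Psi(K\la)$ that are not contained in $\Psi(\gamma\la)$, using $\widetilde g$, \eqref{stop2} and Lemma~\ref{elllem} in place of $g$, \eqref{stop1} and Lemma~\ref{parlem}. After enlarging $c_*(n,p)$, we obtain
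\begin{equation}\label{good2}
|\widetilde\Psi(K\la)|\le c_*\ep|\widetilde\Psi(\la)|+|\Psi(\gamma\la)|+\frac{c_*}{\la^p}\iint_{\{\widetilde g>\la^p\}}\widetilde g\,dz.
\end{equation}

Finally, we claim that there exists $C_1=C_1(\data,\ep)\ge1$, independent of $\vartheta$, such that
\begin{equation}\label{levels}
|\{|\na u|>C_1\la\}|\le|\widetilde\Psi(\la)|+|\Psi(\gamma\la)|.
\end{equation}
Let $z=(x,t)\notin\widetilde\Psi(\la)\cup\Psi(\gamma\la)$, where $t\in I_k$ and $x$ is interior to a simplex. If $h/\delta\le\kappa\ell_\la$, then the slab $B_{h/\delta}(x)\times I_k$ satisfies \eqref{ell}. The average of $|\na u|^p$ over it is therefore less than $\la^p$, and an inverse estimate gives $|\na u(z)|^p\le c\delta^{-n}\la^p$. If $h/\delta>\kappa\ell_\la$, then \eqref{point} with $\mu=\gamma\la$, \eqref{nu} and \eqref{gamma} give
\[
|\na u(z)|^p\le c_\delta\bigl(\gamma^p+\gamma^\nu(\ell_\la/h)^n\bigr)\la^p\le\la^p.
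\]
This proves \eqref{levels}.

\subsection{Conclusion of the proof}\label{final}
Let $q>p$. In view of Corollary~\ref{cor}, we prove a slightly more general estimate. Let $\Phi(0)=0$, and assume that $\Phi(s)/s^q$ is positive and non-decreasing, and that $\Phi(s)/s^{q+1}$ is non-increasing, for $s>0$. We claim that
\begin{equation}\label{modular}
X:=\iint_{\RR^{n+1}}\Phi(|\na u|)\,dz\le c(\data,q)\iint_{\RR^{n+1}}\Phi\bigl(|G|^{1/(p-1)}\bigr)dz.
\end{equation}
We may assume that $\Gamma=\iint\Phi(g^{1/p})\,dz$ is finite. Also $X$ is finite, since $\na u\in L^p\cap L^\infty$ by Lemma~\ref{global}.

For $f\ge0$, Fubini's theorem and the summation of a geometric series give
\begin{equation}\label{fubini}
\sum_{j\in\mathbb Z}\frac{\Phi(K^j)}{K^{jp}}\iint_{\{f>K^{jp}\}}f\,dz\le c(p,q)\iint\Phi(f^{1/p})\,dz.
\end{equation}
Let
\[
\Sigma=\sum_{j\in\mathbb Z}\Phi(K^j)|\Psi(K^j)|\qquad\text{and}\qquad\widetilde\Sigma=\sum_{j\in\mathbb Z}\Phi(K^j)|\widetilde\Psi(K^j)|.
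\]
By \eqref{weak}, we have $|\Psi(\la)|\le c\la^{-p}\iint_{\{2H>\la^p\}}H\,dz$, and likewise for $\widetilde\Psi$ and $\widetilde H$. Hence \eqref{fubini} shows that both sums are finite.

We now fix $\ep=(2c_*K^{q+1})^{-1}$, which determines $\delta$ and $C_1$. We multiply \eqref{good1} and \eqref{good2} by $\Phi(K\la)\le K^{q+1}\Phi(\la)$, sum over $\la=K^j$ and absorb the first terms on the right-hand sides. Since $\gamma$ is a power of $K$ and $\Phi(\la)\le\gamma^{-q-1}\Phi(\gamma\la)$, we obtain from \eqref{fubini} that
\[
\Sigma\le c\,\Gamma\qquad\text{and}\qquad
\widetilde\Sigma\le c\gamma^{-q-1}\Sigma+c\iint\Phi(\widetilde g^{\,1/p})\,dz\le c\gamma^{-q-1}\Gamma+c\vartheta X.
\]
In the last step we used $\Phi(\vartheta^{1/p}s)\le\vartheta\Phi(s)$. The constants $c=c(\data,q)$ do not depend on $\vartheta$. By \eqref{levels},
\[
X\le\sum_{j\in\mathbb Z}\Phi(C_1K^{j+1})|\{|\na u|>C_1K^j\}|
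\le(C_1K)^{q+1}\bigl(\widetilde\Sigma+\gamma^{-q-1}\Sigma\bigr)\le C_2\gamma^{-q-1}\Gamma+C_2\vartheta X,
\]
where $C_2=C_2(\data,q)\ge1$ is again independent of $\vartheta$. We fix $\vartheta=1/(2C_2)$, which determines $\kappa$ and $\gamma$, and absorb the last term. This proves \eqref{modular}.

For $u=u_{h,\tau}$, Jensen's inequality gives $\iint|G|^{q/(p-1)}dz\le\iint_{\Om_T}|F|^q\,dz$. The gradient estimate in Theorem~\ref{main} now follows from \eqref{modular} with $\Phi(s)=s^q$ if $q>p$, and from Lemma~\ref{global} if $q=p$. Finally, $\int\pa^\tau u\cdot\varphi\,dx=\int\sigma\cdot\na P\varphi\,dx$ for $\varphi\in C_0^\infty(\Om,\RR^N)$. By \eqref{stab}, we have $\|\pa^\tau u\|_{W^{-1,q/(p-1)}}\le c\|\sigma\|_{L^{q/(p-1)}}$, and the estimate for $\pa^\tau u$ follows. \qed

\begin{remark}\label{extensions}
Since \eqref{modular} holds for arbitrary data $G$, it has two immediate extensions.

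(i) Let $u^0\in V_h$ be arbitrary, $\tau\le1$ and $k_0=\lceil1/\tau\rceil$. The Newtonian potential of $u^0$ provides $Z$ with $-\dv Z=u^0$ and
\[
\|Z\|_{L^{q/(p-1)}(\Om)}\le c\|Z\|_{W^{2,q}(\Om)}\le c\|\na u^0\|_{L^q},
\]
where we used $q>n(2-p)/2$. We prepend the steps $u^k=(1+k/k_0)u^0$, $-k_0<k\le0$, with data $A(\na u^k)+Z/(k_0\tau)$. This gives Theorem~\ref{main} with the additional term $c(\|\na u^0\|_{L^q}^q+\|\na u^0\|_{L^q}^{q/(p-1)})$.

(ii) Replace $A$ on the left-hand side of \eqref{scheme} by a field $\mathcal A$ with $|\mathcal A(\xi)-A(\xi)|\le a|\xi|^{p-1}+L$. For $k\tau\le T$ we move the difference into the datum, and for later steps we continue with the field $A$ and datum zero. If $a=a(\data,q)$ is small enough, an absorption gives
\[
\sum_{k\tau\le T}\tau\|\na u^k\|_{L^q}^q\le c\iint_{\Om_T}\bigl(|F|^q+L^{q/(p-1)}\bigr)dz.
\]
This covers $\mathcal A(\xi)=(\mu^2+|\xi|^2)^{(p-2)/2}\xi$, with $L=c\mu^{p-1}$.
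\end{remark}

\section{The proof of Corollary~\ref{cor}}
Let $u_j=u_{h_j,\tau_j}$ with $h_j,\tau_j\to0$, and let $u$ be the weak solution to \eqref{pde}. The data $G_j$ converge to $A(F)$ in $L^{p'}\cap L^{q/(p-1)}$.

We first recall the standard proof of convergence in the energy space. By Lemma~\ref{global}, along a subsequence $u_j\rightharpoonup v$ in $L^p(\RR;W_0^{1,p}(\Om))$ and $A(\na u_j)\rightharpoonup\chi$ in $L^{p'}$. Testing with interpolants of smooth functions gives $v_t=\dv(\chi-A(F))$ in $\Om\times\RR$. Since $v=0$ for $t<0$ and $\liminf_{t\to\infty}\|v(t)\|_{L^2}=0$, Lemma~\ref{global} and the energy identity for $v$ imply
\[
\limsup_{j\to\infty}\iint|\na u_j|^p\,dz\le\iint A(F)\cdot\na v\,dz=\iint\chi\cdot\na v\,dz.
\]
As in Step 4 of the proof of Lemma~\ref{approx}, we obtain $\na u_j\to\na v$ in $L^p$ and $\chi=A(\na v)$. By uniqueness $v=u$ in $\Om_T$, and the whole sequence converges.

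For $q>p$, we apply \eqref{modular} with $\Phi(s)=s^q\min\{1,s/a\}$ and obtain
\[
\iint_{\{|\na u_j|>a\}}|\na u_j|^q\,dz\le c\iint|G_j|^{q/(p-1)}\min\bigl\{1,a^{-1}|G_j|^{1/(p-1)}\bigr\}\,dz.
\]
Since $G_j$ converges in $L^{q/(p-1)}$, the right-hand side tends to zero as $a\to\infty$, uniformly in $j$. Vitali's convergence theorem gives $\na u_j\to\na u$ in $L^q(\Om_T)$.

Let $q>n+p$. The interpolant is $w(t)=\fint_{t-\tau}^tu_{h,\tau}\,ds$, and $w_t=\pa^\tau u_{h,\tau}$. Theorem~\ref{main} gives
\[
\|\na w\|_{L^q(\RR^{n+1})}\le c\|F\|_{L^q}\qquad\text{and}\qquad\|w_t\|_{L^{q/(p-1)}(\RR;W^{-1,q/(p-1)}(\Om))}\le c\|F\|_{L^q}^{p-1}.
\]
Note that $b>1$, $(n+b)/q=1-\alpha$ and $b-1-(p-1)(1-\alpha)=\alpha$. Consider $Q=B_\rho(x_0)\times(t_0-\rho^b,t_0+\rho^b)$. If $B_\rho(x_0)\not\subset\Om$, then $w(t)$ vanishes on a fixed portion of $B_{2\rho}(x_0)$, and Poincar\'e's inequality gives
\[
\fint_Q|w|\,dz\le c\rho^{1-(n+b)/q}\|F\|_{L^q}=c\rho^\alpha\|F\|_{L^q}.
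\]
If $B_\rho(x_0)\subset\Om$, the same bound holds for $\fint_Q|w-\bar w(t)|\,dz$, where $\bar w(t)=\rho^{-n}\int w(x,t)\eta_0((x-x_0)/\rho)\,dx$ and $\eta_0\in C_0^\infty(B_1)$ has integral one. By the bound for $w_t$, the oscillation of $\bar w$ on $(t_0-\rho^b,t_0+\rho^b)$ is at most
\[
c\rho^{\,b-1-(p-1)(n+b)/q}\|F\|_{L^q}^{p-1}=c\rho^\alpha\|F\|_{L^q}^{p-1}.
\]
Campanato's criterion for the metric $|x-y|+|t-s|^{1/b}$ gives the H\"older estimate. Since the interpolants converge to $u$ in $L^p(\Om_T)$, the uniform convergence follows from the Arzel\`a--Ascoli theorem. \qed

\end{document}
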